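\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\hR}{{\sf R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[A spectral gap for Schr\"odinger bridges]{A dimension-free spectral gap for Schr\"odinger bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

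\begin{abstract}
Under a lower Ricci bound and a logarithmic Sobolev inequality, we prove that Schr\"odinger bridges with noise $\eps$ have a spectral gap of the optimal order $\eps$, with a constant independent of the dimension. One marginal is comparable to the reference measure, and the other only needs a density in some $L^q$, $q>1$. We deduce the sharp rate of Sinkhorn's algorithm and a convexity form of the Otto--Villani theorem. In nonnegative curvature the gap is equivalent to the logarithmic Sobolev inequality. The proof rests on a localized HWI inequality.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Otto and Villani \cite{OV} showed that a logarithmic Sobolev inequality implies Talagrand's inequality, and that a lower Ricci bound implies the HWI inequality. Gentil, L\'eonard, Ripani and Tamanini \cite{GLRT} derived the latter by following the entropy along a Schr\"odinger bridge and letting the noise $\eps$ vanish. There the bridge is a tool for studying the reference measure $\mm$. Here we ask whether the functional inequalities of $\mm$ pass to the bridge itself.

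The endpoint law of a bridge is $f(x)g(y)\,\hR(\d x\d y)$, where $\hR$ is the law of the stationary diffusion at two times $\eps$ apart. Its spectral gap measures how far each endpoint is from determining the other. It controls the inverse of the linearized Schr\"odinger system, and with it the stability of that system and the speed of Sinkhorn's algorithm. The gap of $\hR$ has order $\eps$. But $f$ and $g$ typically vary by factors $e^{C/\eps}$, so comparison with $\hR$ gives at best an exponentially small bound. So does the Hilbert metric method \cite{FL,CGP}.

The bounds polynomial in $\eps$ that we know of rely on pointwise second order information. Chizat, Delalande and Va\v{s}kevi\v{c}ius \cite{CDV} use the Pr\'ekopa--Leindler inequality for semiconcave costs on bounded convex Euclidean domains, with constants that depend on the oscillation of the cost. Chiarini, Conforti, Greco and Tamanini \cite{CCGT24} combine semiconcavity of the potentials with a Talagrand inequality; see also \cite{CDG}. Under a Ricci bound, stability estimates in terms of negative Sobolev norms appear in \cite{CCGT23}. Stability of Kantorovich potentials is known on manifolds \cite{KLM} and on finite-dimensional ${\sf RCD}$ spaces \cite{HZ}, with constants that depend on the dimension.

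We prove a gap of order $\eps$ from a Ricci bound and a logarithmic Sobolev inequality alone. The densities are merely measurable, the second marginal may have a disconnected support, and the dimension plays no role. The idea is to apply the argument of \cite{GLRT} to every subpopulation of the bridge and to keep a nonnegative remainder which is normally discarded. This remainder turns out to control the gradient of conditional expectations, and so it replaces the missing Hessian bounds.

The results are stated in Section \ref{sec-st}, and the background is collected in Section \ref{sec-pre}. The gap is proved in Section \ref{sec-gap}, where Lemmas \ref{lem-grad} and \ref{lem-hwi} carry the idea just described. Its consequences are derived in Section \ref{sec-cons}, and Section \ref{sec-rem} contains some comments.

\section{Statement of the spectral gap inequality}\label{sec-st}

\subsection*{Setting}
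Let $\X$ be a complete connected Riemannian manifold without boundary, with distance $\sfd$. Let $\mm=e^{-V}{\rm Vol}$ be a probability measure, with $V$ smooth. We assume that, for some $k\ge0$ and $\lambda>0$,
\begin{gather}
{\rm Ric}+{\rm Hess}\,V\ge-k,\label{CD}\\
\Ent_\mm(u^2)\le\frac2\lambda\int|\nabla u|^2\,\d\mm\qquad\text{for all locally Lipschitz }u\in L^2(\mm).\label{LSI}
\end{gather}
Here $\Ent_\mu(F)=\int F\log F\,\d\mu-\int F\,\d\mu\,\log\int F\,\d\mu$. These assumptions hold on every compact manifold, and whenever ${\rm Ric}+{\rm Hess}\,V\ge\lambda$. We write $H(\cdot\,|\,\cdot)$ for the relative entropy and $W_2$ for the quadratic Wasserstein distance.

We fix $q\in(1,2]$ and put $q'=q/(q-1)$. The letters $c,C$ denote positive constants depending only on $k,\lambda,q$.

\subsection*{Bridges}
Let $L=\Delta-\nabla V\cdot\nabla$ and $0<\eps\le1$. The operator $P=e^{\eps L/2}$ has a smooth positive symmetric kernel $r$ with respect to $\mm$. Set
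\[
\hR=r\,\mm\otimes\mm,\qquad \hR_x=r(x,\cdot)\,\mm .
\]
A \emph{bridge} is a probability measure $\pi=f(x)g(y)\,\hR$ on $\X\times\X$, with $f,g\ge0$ measurable. We denote by $\pi_x$ the conditional law of $y$ given $x$.

\subsection*{Marginals}
Given $M\ge1$ and $D\ge0$, the first marginal is always a probability measure $\mu_0$ with
\[
M^{-1}\mm\le\mu_0\le M\mm,
\]
and the second one ranges over the convex set
\[
\mathcal B_D:=\{\rho\,\mm\ \text{probability measure}\,:\ \|\rho\|_{L^q(\mm)}\le e^D\}.
\]
For each $\nu\in\mathcal B_D$ there is exactly one bridge $\pi^\nu$ with marginals $\mu_0$ and $\nu$, see Section \ref{sec-pre}. Its entropic cost is $\mathcal C_\eps(\nu):=H(\pi^\nu\,|\,\hR)$.

\begin{theorem}[Spectral gap]\label{thm-gap}
There is $c_*=c_*(k,\lambda,q)\in(0,1]$ such that, for all $\eps\in(0,1]$, $\mu_1\in\mathcal B_D$ and $G\in L^2(\mu_1)$, the bridge $\pi=\pi^{\mu_1}$ satisfies
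\begin{equation}\label{gap}
\gamma_D\Var_{\mu_1}(G)\le\int\Var_{\pi_x}(G)\,\mu_0(\d x),
\qquad \gamma_D:=\frac{c_*\,\eps}{M^2(1+D+\log M)}.
\end{equation}
\end{theorem}

Equivalently, the maximal correlation of $\pi$ is at most $\sqrt{1-\gamma_D}$.

\subsection*{Sinkhorn's algorithm}
Start from a bridge $\pi^0$ with first marginal $\mu_0$. If $\nu_n$ is the second marginal of $\pi^n$, put
\[
b_n=\frac{\d\mu_1}{\d\nu_n},\qquad a_n(x)=\int b_n\,\d\pi^n_x,\qquad \pi^{n+1}=\frac{b_n(y)}{a_n(x)}\,\pi^n .
\]
The next theorem lists three consequences of \eqref{gap} and a converse.

\begin{theorem}\label{thm-cons}\
\begin{enumerate}[(a)]
\item Sinkhorn's algorithm. Let $\mu_1\in\mathcal B_D$ and suppose that $B^{-1}\le b_0\le B$. With $\tau=\gamma_{D+\log B}/(4+2\log B)$,
\[
H(\mu_1\,|\,\nu_n)\le(1-\tau)^nH(\mu_1\,|\,\nu_0),\qquad
H(\pi^{\mu_1}\,|\,\pi^n)\le\frac{3+\log B}{\tau}\,H(\mu_1\,|\,\nu_n).
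\]
\item Talagrand inequality for bridges. The function $\frac{40}{\gamma_D}H(\cdot\,|\,\mm)-\mathcal C_\eps$ is convex on $\mathcal B_D$. Moreover, if $\nu,\nu'\in\mathcal B_D$ and $\nu'$ has a bounded density with respect to $\nu$, then, whatever the bound,
\[
H(\pi^{\nu'}\,|\,\pi^\nu)\le\frac{40}{\gamma_D}\,H(\nu'\,|\,\nu).
\]
\item Convexity form of the Otto--Villani theorem. The function
\[
\nu\longmapsto\frac{80}{c_*}M^2(1+D+\log M)\,H(\nu\,|\,\mm)-W_2^2(\mu_0,\nu)
\]
is convex on $\mathcal B_D$.
\item Converse. Assume \eqref{CD} with $k=0$, but not \eqref{LSI}. Suppose that, for some $c_*>0$ and one $\eps\in(0,1]$, inequality \eqref{gap} holds with $M=1$ for all $D\ge0$ and all bridges with marginals $\mm$ and $\mu_1\in\mathcal B_D$. Then \eqref{LSI} holds, with $\lambda$ depending only on $c_*$ and $q$.
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}[(a)]
\item The order $\eps$ is optimal. For $\pi=\hR$ the best constant in \eqref{gap} is $1-e^{-\lambda_1\eps}$, where $\lambda_1$ is the spectral gap of $-L$.
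\item Suppose that $\mu_0$ and $\mu_1$ both lie between $M^{-1}\mm$ and $M\mm$. Then the usual starting point $\pi^0=\mu_0(\d x)\hR_x(\d y)$ has $B=M^2$. Hence $H(\pi^{\mu_1}\,|\,\pi^n)\le\eta$ after $O(\eps^{-1}\log\frac{1}{\eps\eta})$ steps, for $\eta\le1/2$, with a constant depending only on $k,\lambda,M$.
\item Convexity is meant along mixtures $(1-s)\nu+s\nu'$. For $\mu_0=\nu=\mm$ and $\eps\downarrow0$, the inequality in Theorem \ref{thm-cons}(b) becomes Talagrand's inequality on $\mathcal B_D$, up to the constant. Thus the Otto--Villani theorem is the tangent inequality at the single point $\mm$, while (c) holds on all of $\mathcal B_D$.
\end{enumerate}
\end{remarks}

\section{Bridges and the heat semigroup}\label{sec-pre}

\subsection*{Consequences of the curvature bound}
We use three classical consequences of \eqref{CD}. The first two are the local logarithmic Sobolev inequality and its reverse form \cite[Section 5.5]{BGL}:
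\begin{align}
\Ent_{\hR_x}(u^2)&\le2\eps e^{k\eps}\int|\nabla u|^2\,\d\hR_x&&(u\in L^2(\hR_x)\text{ locally Lipschitz}),\label{LS}\\
\Ent_{\hR_x}(F)&\ge\frac\eps2\,e^{-k\eps}\,\frac{|\nabla PF|^2}{PF}(x)&&(F\ge0\text{ bounded measurable}).\label{RLS}
\end{align}
By \eqref{RLS}, $\int|\nabla_xr(x,y)|\,\mm(\d y)<\infty$, which justifies the differentiations under the integral sign below.

The third is Wang's log-Harnack inequality \cite{Wang}. If $p_x$ is the kernel of $e^{\eps L/4}$ started at $x$, it reads $H(p_z\mm\,|\,p_x\mm)\le e^{k\eps}\sfd^2(z,x)/\eps$. Taking for $z$ a midpoint of $x$ and $y$, Jensen's inequality gives
\begin{equation}\label{ker}
\log r(x,y)=\log\int p_xp_y\,\d\mm\ge\int p_z\log\frac{p_xp_y}{p_z}\,\d\mm\ge-e^{k\eps}\,\frac{\sfd^2(x,y)}{2\eps}.
\end{equation}

\subsection*{Consequences of the logarithmic Sobolev inequality}
By \eqref{LSI}, $\mm$ has Gaussian tails, so measures of finite entropy have finite second moments. Reverse hypercontractivity \cite{Bakry,MOS} states that, for measurable $F\ge0$ not a.e.\ zero,
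\begin{equation}\label{RH}
\int(PF)^{-a}\,\d\mm\le\Big(\int F^a\,\d\mm\Big)^{-1},\qquad a:=\tanh(\lambda\eps/2).
\end{equation}
Together, \eqref{CD} and \eqref{LSI} imply a dimension-free Gaussian isoperimetric inequality, see \cite{BL} and \cite[Section 5]{Ledoux}. By the coarea formula it gives, for bounded locally Lipschitz $\rho\ge0$,
\begin{equation}\label{ISO}
\int|\nabla\rho|\,\d\mm\ge c\sqrt{\log(1/\sigma)}\int\rho\,\d\mm\qquad\text{if }\mm(\rho>0)\le\sigma\le\tfrac12 .
\end{equation}

\subsection*{The Schr\"odinger problem}
Let $\mu_0,\nu$ have finite entropies and second moments. Then $\log r\in L^1(\mu_0\otimes\nu)$: use \eqref{ker} for the negative part and the entropy inequality for the positive part. In this situation there is exactly one bridge $f(x)g(y)\hR$ with marginals $\mu_0,\nu$. It is the unique minimizer of $H(\cdot\,|\,\hR)$ among their couplings, its entropy is finite, and $\log f\in L^1(\mu_0)$, $\log g\in L^1(\nu)$. See \cite{RT} and \cite[Section 2]{Nutz}.

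\begin{lemma}\label{lem-app}
Let $\mu_1=\rho_1\mm\in\mathcal B_D$, $o\in\X$, $A_n=B(o,n)\cap\{\rho_1\le n\}$ and $\mu_1^n=\mu_1(\cdot\,|\,A_n)$. Then the factor $g$ of $\pi^{\mu_1^n}$ can be chosen bounded, and $\pi^{\mu_1^n}\to\pi^{\mu_1}$ weakly.
\end{lemma}

\begin{proof}
We have $g=(\d\mu_1^n/\d\mm)/Pf$. The function $Pf$ is positive and lower semicontinuous, hence bounded below on $A_n$. So $g$ is bounded.

Write $\pi=\pi^{\mu_1}$ and $\delta_n=\mu_1(A_n^c)$, which we may assume positive. Let $\beta_n\le\mu_0/\delta_n$ be the first marginal of $\pi(\cdot\,|\,y\notin A_n)$. Then
\[
(1-\delta_n)\,\pi(\cdot\,|\,y\in A_n)+\delta_n\,\beta_n\otimes\mu_1^n
\]
is a coupling of $\mu_0$ and $\mu_1^n$. By convexity of the entropy and \eqref{ker}, $\mathcal C_\eps(\mu_1^n)$ is at most
\[
H\big(\pi(\cdot\,|\,y\in A_n)\,\big|\,\hR\big)+\delta_n\Big(\log\frac M{\delta_n}+H(\mu_1^n\,|\,\mm)+\frac{e^{k}}{2\eps}\int\sfd^2\,\d(\beta_n\otimes\mu_1^n)\Big).
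\]
This tends to $H(\pi\,|\,\hR)$, since $\delta_n\beta_n\le\mu_0$ has vanishing mass. Tightness, lower semicontinuity and uniqueness of the minimizer give the convergence.
\end{proof}

The zero-noise limit is due to Mikami \cite{Mikami} and L\'eonard \cite{Leonard}. We include an argument that fits our setting.

\begin{lemma}\label{lem-zero}
For $\nu\in\mathcal B_D$, $\ \eps\,\mathcal C_\eps(\nu)\to\frac12W_2^2(\mu_0,\nu)$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{LS} and \cite{OV,BoGL}, $W_2^2(\pi_x^\nu,\hR_x)\le2\eps e^{k\eps}H(\pi_x^\nu\,|\,\hR_x)$. Integrating against $\mu_0$ gives
\begin{equation}\label{low}
W_2^2(\nu,\mu_0P)\le2\eps e^{k\eps}\,\mathcal C_\eps(\nu).
\end{equation}
As $\mu_0P\to\mu_0$ weakly, the lower bound follows. By \eqref{ker}, every coupling $\omega$ of $\mu_0,\nu$ satisfies
\[
\eps\,\mathcal C_\eps(\nu)\le\eps H(\omega\,|\,\mm\otimes\mm)+\frac{e^{k\eps}}2\int\sfd^2\,\d\omega .
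\]
Take an optimal coupling and a finite partition of $\X$, and on each product of two cells replace the coupling by the multiple of $\mu_0\otimes\nu$ with the same mass. This produces couplings of finite entropy whose cost is arbitrarily close to optimal.
\end{proof}

\section{Proof of Theorem \ref{thm-gap}}\label{sec-gap}

Let $g\ge0$ be bounded, measurable and not a.e.\ zero. Consider the Markov kernel
\[
K_x=\frac{g\,\hR_x}{Pg(x)},\qquad KG(x)=\int G\,\d K_x .
\]
For a bounded measurable $G$, the function $KG$ is smooth. We set
\[
v_G(x)=\eps^{-1}\Var_{K_x}(G).
\]
The theorem will be reduced to the following statement.

\begin{proposition}\label{prop-core}
If $\mm K\in\mathcal B_D$, then $\Var_\mm(KG)\le C(1+D)\int v_G\,\d\mm$ for every bounded measurable $G$.
\end{proposition}

Until this proposition is proved, we assume $\mm K=\rho_1\mm\in\mathcal B_D$ and write
\[
\pi=\mm(\d x)K_x(\d y)=e^{\ell}\,\hR,\qquad\ell(x,y)=\log g(y)-\log Pg(x).
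\]
Define the conditional cost $h$, the initial drift $\xi$ and the weight $w$ by
\[
h(x)=H(K_x\,|\,\hR_x)=\int\ell\,\d K_x,\qquad\xi=\eps\nabla\log Pg,\qquad w=1+h-e^{-k\eps}\frac{|\xi|^2}{2\eps}.
\]
By \eqref{RLS}, $w\ge1$. Both $h$ and $|\xi|^2/2\eps$ are typically of order $1/\eps$, and the proof exploits the cancellation between them.

\subsection*{Auxiliary lemmas}

We begin by showing that $w$ controls gradients.

\begin{lemma}\label{lem-grad}
For every bounded measurable $G$, $\ |\nabla KG|^2\le4e^k\,w\,v_G$ on $\X$.
\end{lemma}

\begin{proof}
Fix $x_0$ and let $s^2=\Var_{K_{x_0}}(G)$. If $s=0$, then $G$ is constant $g\mm$-a.e., and $KG$ is constant. Otherwise let $n_z(y)$ be the density at $z\in\R$ of the normal law $N(G(y),s^2)$, and put $j_z=Kn_z$. Below, all functions are evaluated at $x_0$.

Apply \eqref{RLS} to $F=g\,n_z$ and divide by $Pg$:
\[
\int n_z\Big(\ell+\log\frac{n_z}{j_z}\Big)\d K_{x_0}\ge\frac\eps2e^{-k\eps}\,j_z\,\Big|\frac\xi\eps+\frac{\nabla j_z}{j_z}\Big|^2 .
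\]
Now integrate in $z$. The left side gives $h+I$, where $I$ is the mutual information between $y$ and $z$. It satisfies
\[
I\le\int H\big(N(G(y),s^2)\,\big|\,N(KG,s^2)\big)K_{x_0}(\d y)=\frac12 .
\]
On the right side the cross term vanishes, because $\int\nabla j_z\,\d z=0$. Therefore
\[
\frac\eps2e^{-k\eps}\int\frac{|\nabla j_z|^2}{j_z}\,\d z\le h+\frac12-e^{-k\eps}\frac{|\xi|^2}{2\eps}\le w .
\]
Finally $\nabla KG=\int(z-KG)\nabla j_z\,\d z$ and $\int(z-KG)^2j_z\,\d z=2s^2$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Next we bound the size of the displacements. Put
\[
\alpha=\frac{\tanh(\lambda/2)}{16q'},\qquad\delta=\alpha\eps,\qquad Z(x)=\int e^{\delta\ell}\,\d K_x=\frac{K(g^\delta)(x)}{Pg(x)^\delta}.
\]
The function $Z$ is smooth. Jensen's inequality gives $\log Z\ge\delta h\ge0$, and $w\ge1$ gives $|\xi|^2\le2e^k\eps h$. Thus
\begin{equation}\label{size}
\eps h+\eps w+|\xi|^2\le C(1+\log Z)\le CZ .
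\end{equation}

\begin{lemma}\label{lem-mom}
For $0\le t\le4\delta$ we have $\int e^{t\ell}\,\d\pi\le e^{2D}$. In particular $\int Z^4\,\d\mm\le e^{2D}$.
\end{lemma}

\begin{proof}
Let $f=1/Pg$. Then $\rho_1=g\,Pf$, so that
\[
e^{\ell(x,y)}=\frac{\rho_1(y)f(x)}{Pf(y)}\qquad\pi\text{-a.e.}
\]
By \eqref{RH} applied to $g$, the number $A=\int f^a\,\d\mm$ is finite. By \eqref{RH} applied to $f$, $\int(Pf)^{-a}\,\d\mm\le1/A$.

Let $b=8\delta$. Concavity of $\tanh$ gives $2bq'\le a$, and in particular $b\le q-1$. By H\"older's inequality,
\[
\int\Big(\frac{f(x)}{Pf(y)}\Big)^b\d\pi\le\Big(\int f^{2b}\,\d\mm\Big)^{\frac12}\Big(\int(Pf)^{-2b}\rho_1\,\d\mm\Big)^{\frac12}\le A^{b/a}\,e^{D/2}A^{-b/a}=e^{D/2}.
\]
Also $\int\rho_1(y)^b\,\d\pi=\int\rho_1^{1+b}\,\d\mm\le e^{2D}$. The Cauchy--Schwarz inequality proves the claim for $t=b/2=4\delta$. The rest follows from Jensen's inequality.
\end{proof}

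In particular $h$, $w$ and $|\xi|^2$ are $\mm$-integrable. The next lemma is the HWI inequality for the subpopulation $\theta^2(x)\,\pi$, with the remainder $w$ retained. No negative power of $\eps$ appears on its right side.

\begin{lemma}[Localized HWI inequality]\label{lem-hwi}
Let $\theta:\X\to[0,1]$ be locally Lipschitz, with $\mm(\theta>0)\le\sigma\le1$. Then
\[
\int w\,\theta^2\,\d\mm\le C\sigma\Big(1+D+\log\frac1\sigma\Big)+C\int\big(|\xi|^2\theta^2+|\xi|\,\theta\,|\nabla\theta|+\eps|\nabla\theta|^2\big)\,\d\mm .
\]
In particular $\int w\,\d\mm\le C(1+D)$.
\end{lemma}

\begin{proof}
Assume $\theta\not\equiv0$. Let $\rho=\theta^2$, and let
\[
\hat\rho(y)=\int\rho(x)e^{\ell(x,y)}\hR_y(\d x)\le\rho_1(y)
\]
be the density of $(\rho\mm)K$. For a.e.\ $y$, apply \eqref{LS} under $\hR_y$ to $u=\theta\,e^{\ell(\cdot,y)/2}$. Since $\nabla_x\ell=-\xi/\eps$, integration in $y$ gives
\[
\int\rho\,(h+\log\rho)\,\d\mm-\int\hat\rho\log\hat\rho\,\d\mm\le e^{k\eps}\int\Big(\frac{\theta^2|\xi|^2}{2\eps}+2|\xi|\,\theta\,|\nabla\theta|+2\eps|\nabla\theta|^2\Big)\d\mm .
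\]
Subtract $e^{-k\eps}\int\theta^2|\xi|^2/(2\eps)\,\d\mm$ from both sides. On the left $h$ becomes $w-1$. On the right the coefficient of $\theta^2|\xi|^2$ becomes $\sinh(k\eps)/\eps\le\sinh k$.

It remains to bound the two entropies. Clearly $-\int\rho\log\rho\,\d\mm\le\sigma$. With $s=\int\hat\rho\,\d\mm\le\sigma$, Jensen's inequality gives
\[
\int\hat\rho\log\hat\rho\,\d\mm\le\frac s{q-1}\log\Big(\frac1s\int\rho_1^q\,\d\mm\Big)\le C\sigma\Big(1+D+\log\frac1\sigma\Big).
\]
For the last assertion take $\theta=1$, and use \eqref{size} and $\int\log Z\,\d\mm\le2D$.
\end{proof}

To use Lemma \ref{lem-hwi} we must discard the set where $|\xi|$ is large. That set has small measure, but we also need it to have a small boundary. This comes from the same argument, applied with a weight that depends on both endpoints.

\begin{lemma}\label{lem-cut}
For every $N\ge1$ there is a locally Lipschitz $\chi:\X\to[0,1]$ such that $\eps w+|\xi|^2\le CN$ on $\{\chi>0\}$ and
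\[
\mm(\chi<1)+\int|\nabla\chi|\,\d\mm+\eps\int|\nabla\chi|^2\,\d\mm\le Ce^{2D-N}.
\]
\end{lemma}

\begin{proof}
Let $v(x)=\eps^{-1}\Var_{K_x}(e^{\delta\ell(x,\cdot)})$. We first show that
\begin{equation}\label{vZ}
\int v\,\d\mm\le Ce^{2D}.
\end{equation}
Put $t=2\delta$, and let $j(y)$ be the conditional expectation of $e^{t\ell}$ given $y$ under $\pi$. Apply \eqref{LS} under $\hR_y$ to $u=e^{(1+t)\ell(\cdot,y)/2}$, for which $\int u^2\,\d\hR_y=\rho_1(y)j(y)$. Integrate in $y$ and use $|\xi|^2/2\eps\le e^{k\eps}h$:
\[
(1+t)\int\ell\,e^{t\ell}\,\d\pi\le\int\rho_1j\log(\rho_1j)\,\d\mm+(1+t)^2e^{2k\eps}\int h\,e^{t\ell}\,\d\pi .
\]
The integrals against $\pi$ are finite by Lemma \ref{lem-mom}. Since $(1+t)e^{2k\eps}-1\le C\eps$, we obtain
\[
\int\Cov_{K_x}(\ell,e^{t\ell})\,\d\mm=\int(\ell-h)e^{t\ell}\,\d\pi\le\int\rho_1j\,(\log_+\rho_1+j)\,\d\mm+C\int\eps h\,e^{t\ell}\,\d\pi .
\]
The right side is at most $Ce^{2D}$. This follows from the Cauchy--Schwarz inequality, \eqref{size} and the bounds
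\[
\int\rho_1j^2\,\d\mm\le\int e^{2t\ell}\,\d\pi\le e^{2D},\qquad\int\rho_1\log_+^2\rho_1\,\d\mm\le Ce^{2D},\qquad\int Z^2\,\d\mm\le e^{2D}.
\]
Now $(e^s-e^{s'})^2\le\frac12(s-s')(e^{2s}-e^{2s'})$ for all real $s,s'$. Applied to two independent copies of $\delta\ell$, this gives $v\le\frac\alpha2\Cov_{K_x}(\ell,e^{t\ell})$, and \eqref{vZ} follows.

We have $\nabla Z=(Pg)^{-\delta}\nabla K(g^\delta)-\alpha Z\xi$ and $(Pg)^{-2\delta}v_{g^\delta}=v$. So Lemma \ref{lem-grad} and \eqref{size} give
\[
|\nabla Z|^2\le C(wv+Z^3).
\]
Let $\chi=\min\{1,(2-e^{-N}Z)_+\}$. The bound on $\{\chi>0\}$ follows from \eqref{size}, and $\mm(\chi<1)\le e^{2D-N}$ by Markov's inequality. By \eqref{vZ} and Lemmas \ref{lem-mom} and \ref{lem-hwi},
\[
\int|\nabla\chi|\,\d\mm\le Ce^{-N}\int(w+v+Z^2)\,\d\mm\le Ce^{2D-N},
\]
and
\[
\eps\int|\nabla\chi|^2\,\d\mm\le Ce^{-2N}\int_{\{Z\le2e^N\}}(\eps wv+Z^3)\,\d\mm\le CNe^{2D-2N}\le Ce^{2D-N}.\qedhere
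\]
\end{proof}

We can now estimate the energy between two level sets of $KG$.

\begin{lemma}\label{lem-cap}
Let $u=KG$ with $G$ bounded, and let $s>0$. Suppose that $\sigma:=\mm(u>s)\in(0,\frac12]$ and $\mm(u>2s)\ge\sigma/8$. Then
\[
\sigma\le C(1+D)E,\qquad\text{where }E:=s^{-2}\int_{\{s<u<2s\}}v_G\,\d\mm .
\]
\end{lemma}

\begin{proof}
We may assume $E\le\sigma$. Let $p=\log(1/\sigma)\ge\log2$ and $\zeta=\min\{1,(u/s-1)_+\}$. By Lemma \ref{lem-grad},
\begin{equation}\label{zeta}
|\nabla\zeta|^2\le Cs^{-2}\,w\,v_G\,\mathbf 1_{\{s<u<2s\}}\qquad\text{a.e.}
\end{equation}
Take $\chi$ from Lemma \ref{lem-cut} with $N=p+2D+N_0$, where $N_0\ge1$ is a constant. The three quantities estimated there are then at most $\eta\sigma$, with $\eta=Ce^{-N_0}$. Set
\[
\theta=\zeta\chi,\qquad J=\int\theta\,\chi\,|\nabla\zeta|\,\d\mm .
\]

We have $\int\theta^2\,\d\mm\ge(\frac18-\eta)\sigma$ and $\int|\nabla\theta^2|\,\d\mm\le2J+2\eta\sigma$. Apply \eqref{ISO} to $\theta^2$. If $N_0$ is large enough in terms of $k,\lambda,q$, then $\eta\le1$ and
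\begin{equation}\label{Jlow}
J\ge c\sqrt p\,\sigma .
\end{equation}

On $\{\chi>0\}$ we have $|\xi|^2\le CN$ and $\eps w\le CN$. With \eqref{zeta}, this gives
\[
\int|\xi|\,\theta\,|\nabla\theta|\,\d\mm\le C\sqrt N(J+\sigma),\qquad\eps\int|\nabla\theta|^2\,\d\mm\le CNE+2\sigma\le CN\sigma .
\]
Lemma \ref{lem-hwi} therefore yields $\int w\theta^2\,\d\mm\le C(N\sigma+\sqrt NJ)$. By \eqref{zeta} and the Cauchy--Schwarz inequality, $J$ is finite and
\[
J^2\le CE\int w\theta^2\,\d\mm\le CE(N\sigma+\sqrt NJ)\le CNE\sigma+\tfrac12J^2+CNE^2 .
\]
As $E\le\sigma$, we get $J^2\le CNE\sigma$. By \eqref{Jlow}, $\sigma\le C(N/p)E\le C(1+D)E$.
\end{proof}

\subsection*{Completion of the proof of Theorem \ref{thm-gap}}

\begin{proof}[Proof of Proposition \ref{prop-core}]
We sum over dyadic levels, following Maz'ya's truncation method. Subtracting a constant from $G$, we may assume that $u=KG$ has median $0$ under $\mm$. For $i\in\mathbb Z$ let $\sigma_i=\mm(u>2^i)\le\frac12$. Either $\sigma_{i+1}\le\sigma_i/8$, or Lemma \ref{lem-cap} applies with $s=2^i$. In both cases
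\[
4^{i+1}\sigma_{i+1}\le\frac12\,4^i\sigma_i+C(1+D)\int_{\{2^i<u<2^{i+1}\}}v_G\,\d\mm .
\]
The sum $S=\sum_i4^i\sigma_i$ is finite because $u$ is bounded. Summing over $i$ gives $S\le C(1+D)\int v_G\,\d\mm$, and $\int u_+^2\,\d\mm\le4S$. The same argument applies to $-G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Let now $\pi=\pi^{\mu_1}=f(x)g(y)\hR$, and suppose first that $g$ is bounded. Then $\pi_x=K_x$. Moreover $\mm K\le M\mu_0K=M\mu_1$, so $\mm K\in\mathcal B_{D+\log M}$. For bounded $G$, Proposition \ref{prop-core} gives
\[
\Var_{\mu_0}(KG)\le M\Var_\mm(KG)\le\frac{CM^2(1+D+\log M)}{\eps}\int\Var_{K_x}(G)\,\d\mu_0 .
\]
Since $\Var_{\mu_1}(G)=\Var_{\mu_0}(KG)+\int\Var_{K_x}(G)\,\d\mu_0$, this proves \eqref{gap} for bounded $G$.

In general, apply this case to the bridges of Lemma \ref{lem-app}. Here $\mu_1^n\in\mathcal B_{D_n}$ with $D_n\to D$. For bounded continuous $F$ and $G$,
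\[
\gamma_{D_n}\Var_{\mu_1^n}(G)\le\int\big(G(y)-F(x)\big)^2\,\d\pi^{\mu_1^n}.
\]
This inequality passes to the weak limit. By density it then holds for all $F\in L^2(\mu_0)$ and $G\in L^2(\mu_1)$. The choice $F(x)=\int G\,\d\pi_x$ gives \eqref{gap}.
\end{proof}

\section{Proof of Theorem \ref{thm-cons}}\label{sec-cons}

We use the standard comparison of entropy and Hellinger distance. If $b$ is a probability density with respect to $\nu$, then
\begin{equation}\label{hel}
\Var_\nu(\sqrt b)\le\int(\sqrt b-1)^2\,\d\nu\le\min\{\Ent_\nu(b),\,2\Var_\nu(\sqrt b)\}.
\end{equation}
If moreover $b\le B$, then
\begin{equation}\label{hel2}
\Ent_\nu(b)\le(2+\log B)\int(\sqrt b-1)^2\,\d\nu .
\end{equation}

\begin{proof}[Proof of (a)]
The kernel $(\pi_x^{n+1})$ sends $a_n\mu_0$ to $\mu_1$ and $\mu_0$ to $\nu_{n+1}$. By induction, $a_n$ and $b_n$ take values in $[B^{-1},B]$. Hence $\pi^n$ is a bridge with marginals $\mu_0$ and $\nu_n\in\mathcal B_{D+\log B}$.

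Put $H_n=H(\mu_1\,|\,\nu_n)=\Ent_{\nu_n}(b_n)$. By \eqref{hel}, \eqref{gap} and \eqref{hel2},
\[
H_n-\Ent_{\mu_0}(a_n)=\int\Ent_{\pi_x^n}(b_n)\,\d\mu_0\ge\int\Var_{\pi_x^n}(\sqrt{b_n})\,\d\mu_0\ge\tau H_n .
\]
Data processing gives $H_{n+1}\le\Ent_{\mu_0}(a_n)\le(1-\tau)H_n$, which is the first claim.

Put $H_n'=H(\mu_0\,|\,a_n\mu_0)$. The Hellinger distance is symmetric, so \eqref{hel} and \eqref{hel2} give $H_n'\le(2+\log B)H_n$. Thus $H_n$ and $H_n'$ decay geometrically. By Pinsker's inequality, $(\pi^n)$ converges in total variation to a coupling of $\mu_0$ and $\mu_1$.

Recall that $\int|\log\frac{\d\mu}{\d\nu}|\,\d\mu\le H(\mu\,|\,\nu)+\sqrt{2H(\mu\,|\,\nu)}$. So the series $\sum\log b_i$ and $\sum\log a_i$ converge absolutely in $L^1(\mu_1)$ and $L^1(\mu_0)$ respectively. The limit of $(\pi^n)$ is therefore a bridge, hence equal to $\pi^{\mu_1}$, and
\[
\log\frac{\d\pi^{\mu_1}}{\d\pi^n}=\sum_{i\ge n}\big(\log b_i(y)-\log a_i(x)\big).
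\]
Integrating against $\pi^{\mu_1}$ gives
\[
H(\pi^{\mu_1}\,|\,\pi^n)=\sum_{i\ge n}(H_i+H_i')\le\frac{3+\log B}{\tau}H_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Let $A=40/\gamma_D$. For $\nu,\nu'\in\mathcal B_D$ put $\nu^s=(1-s)\nu+s\nu'$ and
\[
\Phi(s)=A\,H(\nu^s\,|\,\mm)-\mathcal C_\eps(\nu^s).
\]
Both $H(\nu^s\,|\,\mm)$ and $\mathcal C_\eps(\nu^s)$ are finite, convex and lower semicontinuous in $s\in[0,1]$. So $\Phi$ is continuous.

Fix $s\in(0,1)$, and write $\pi^{\nu^s}=f_s(x)g_s(y)\hR$ and $\nu^s=\rho_s\mm$. The measures $\nu$ and $\nu'$ are bounded by multiples of $\nu^s$, so they integrate $\log g_s$ and $\log\rho_s$. Expanding the logarithms gives, for all $t\in[0,1]$,
\begin{equation}\label{breg}
A\,H(\nu^t\,|\,\nu^s)-H(\pi^{\nu^t}\,|\,\pi^{\nu^s})=\Phi(t)-\Phi(s)-(t-s)\int(A\log\rho_s-\log g_s)\,\d(\nu'-\nu).
\end{equation}
For $t$ near $s$ we have $\frac12\le\d\nu^t/\d\nu^s\le2$. Apply (a) with $\pi^0=\pi^{\nu^s}$, $\mu_1=\nu^t$, $B=2$ and $n=0$. Since $(3+\log2)/\tau\le A$, the left side of \eqref{breg} is nonnegative for these $t$. Thus $\Phi$ is continuous and has a local supporting line at every interior point, so it is convex.

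If $\d\nu'/\d\nu$ is bounded, the same argument applies at $s=0$. A local supporting line of a convex function is a global one. So \eqref{breg} is nonnegative at $s=0$, $t=1$, which is the stated inequality.
\end{proof}

\begin{proof}[Proof of (c)]
Multiply the function in (b) by $2\eps$ and apply Lemma \ref{lem-zero}.
\end{proof}

\begin{proof}[Proof of (d)]
In this proof constants depend only on $c_*$ and $q$. Applied to $\pi=\hR$, the hypothesis gives a Poincar\'e inequality for $\mm$, so $\mm$ has a finite second moment. Apart from \eqref{gap} and finite second moments, the proofs of (a) and (b) do not use \eqref{LSI}. They therefore apply to measures with bounded densities. Taking $\mu_0=\mm$ in \eqref{low} and using (b), we get
\begin{equation}\label{T2}
W_2^2(\nu,\mm)\le C(1+D)\,H(\nu\,|\,\mm)
\end{equation}
for every $\nu\in\mathcal B_D$ with a bounded density.

Let $S$ be a Borel set with $\sigma=\mm(S)\in(0,\frac12]$, and let $S_r$ be its $r$-neighbourhood. Put $\eta=\sigma^{1/q'}$ and $\nu=(1-\eta)\mm+\eta\,\mm(\cdot\,|\,S)$. Then $\nu\in\mathcal B_{\log2}$ and $H(\nu\,|\,\mm)\le\eta\log(1/\sigma)$. If $\mm(S_r)\le\eta/2$, then $W_2^2(\nu,\mm)\ge r^2\eta/2$. Hence \eqref{T2} gives
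\[
\mm(S_r)>\tfrac12\sigma^{1/q'}\qquad\text{for }r=C\sqrt{\log(1/\sigma)}.
\]
When $\sigma\le4^{-q}$, the right side is at least $\sigma^{1-1/(2q)}$. On iterating, the radii decrease geometrically. So the neighbourhood $S'$ of $S$ of radius $C\sqrt{\log(1/\sigma)}$, with a larger $C$, has measure at least $4^{-q}$.

Now \eqref{T2} with $\nu=\mm(\cdot\,|\,S')$ gives $\mm(S'_C)\ge\frac34$. Altogether $\mm(S_r)\ge\frac34$ for $r=C\sqrt{\log(1/\mm(S))}$, which is Gaussian concentration. For $k=0$ it implies \eqref{LSI} with a dimension-free constant, by a theorem of E.~Milman \cite{Milman}.
\end{proof}

\section{Final remarks and comments}\label{sec-rem}

\subsection*{Relation with the HWI inequality}
The derivation of HWI from local logarithmic Sobolev inequalities goes back to \cite{BoGL}, and the link between these inequalities and the Schr\"odinger problem is developed in \cite{ClCG}. In the language of \cite{GLRT}, when $k=0$ the quantity $w-1$ is formally a time average of $\Gamma_2$ of the forward potential along the bridge started at $x$. Writing it as the deficit in \eqref{RLS} avoids all second derivatives. For the same reason we expect the proof to extend to ${\sf RCD}(-k,\infty)$ spaces, although this is not carried out here. For strongly log-concave measures on $\R^n$, a two-target Talagrand inequality for Brenier maps is due to Kolesnikov \cite{Kol}.

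\subsection*{The factors $f$ and $g$}
It is asked in \cite[Section 4]{GLRT} whether marginal densities bounded away from zero force $f$ and $g$ to be bounded away from zero. They do not. Let $\mm$ be the standard Gaussian measure on $\R$, let $g=1+x^2$, and let $f$ be a multiple of $1/g$. By Mehler's formula, $Pg$ is comparable to $g$ and $Pf$ to $f$. So the densities $fPg$ and $gPf$ are bounded above and below, while $\inf f=0$. Even for fixed $\eps$, therefore, Theorem \ref{thm-gap} does not follow from a bounded perturbation of $\hR$.

\subsection*{Dependence on the marginals}
We do not know whether the factor $1+D$ in \eqref{gap} is optimal. The theorem says nothing about singular second marginals, and the rate in Theorem \ref{thm-cons}(a) requires an initial marginal comparable to $\mu_1$.

\end{document}
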